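\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Galaxies without dark matter: Exact solutions of $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent A theory that replaces galactic dark matter has to obtain the
rotation curves of all galaxies from their baryons, with one Lagrangian.
We prove that the full nonlinear equations of $f(T)$ gravity reproduce
Milgrom's law for isolated static galaxies. For every nondecreasing
interpolating function and every spherical mass profile that is not too
compact, we construct a solution whose rotation curve obeys that law
within explicit bounds, of order $10^{-5}$ for a real galaxy. The
Tully--Fisher relation holds if and only if $f_T\propto\sqrt T$ at small
torsion. Attractive gravity, the near equality of the two lensing
potentials and, for the usual interpolating functions, the stability of
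circular orbits follow from the field equations. We also find the vacuum
halo of $f\propto T^{3/2}$ in closed form and construct exact thin disc
galaxies. Without spatial symmetry, the antisymmetric field equations
become an isometric embedding problem, whose rigidity forces the
Bekenstein--Milgrom equation in the weak field wherever the level
surfaces of $f_T$ are closed and positively curved.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The gas in the outer parts of a galaxy rotates at a nearly
constant speed $v$. This speed is tied to the baryonic mass $M$ by the
Tully--Fisher relation $v^4=a_0M$ \cite{BTFR}, where
$a_0\approx1.2\times10^{-10}\,{\rm m\,s^{-2}}$ and we set $G=c=1$. Both
facts are contained in Milgrom's law of modified Newtonian dynamics
(MOND) \cite{Milgrom83}. For a spherical mass profile $M(r)$ it predicts
the speed $V(r)$ given by
\begin{equation}\label{mond}
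\mu\!\left(\frac{V^2}{r}\right)V^2=\frac{M(r)}{r},
\end{equation}
where $\mu(a)\simeq a/a_0$ for $a\ll a_0$ and $\mu\simeq1$ for $a\gg a_0$.

Rahaman et al.\ \cite{Rahaman} proposed that the dark halo is an effect
of $f(T)$ gravity. They took a flat rotation curve as input and reported
a metric with attractive gravity and stable circular orbits. Their
Lagrangians are linear in $T$, however, and so are equivalent to general
relativity with a cosmological constant. Their matter density therefore
still contains the $r^{-2}$ term of an isothermal halo. The same is true
of the model of Jamil et al.\ \cite{Jamil}. Finch and Said \cite{Finch}
fitted rotation curves with $f=T+\alpha T^n$ by superposing weak field
potentials, using a tetrad whose torsion does not vanish in Minkowski
space \cite{Review23}. Exact vacuum solutions with a flat curve are known
for $f\propto T^n$ \cite{Review16}, but their speed is fixed by $n$ and
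not by the mass. Most known exact solutions for the real spherical
tetrad have constant $g_{rr}$ \cite{BH}.

The closest earlier result is due to Mendoza and Silva \cite{Mendoza}.
They showed that the action with $f\propto|T|^{3/2}$ reduces, at lowest
order and in spherical symmetry, to the action of the low acceleration
limit of MOND. They assumed that the two metric potentials are equal, and
left the transition to general relativity open. The idea of taking $\mu$
as the derivative of the Lagrangian is that of Bekenstein and Milgrom
\cite{AQUAL}. Milgrom \cite{Milgrom19} applied it to the related $f(Q)$
theories, whose nonrelativistic limit admits a MOND solution with the
correct lensing; see also \cite{DGH}.

In this paper we use the same prescription for $f(T)$ and solve the field
equations without expanding them. The baryons are the input and the
rotation curve is the output. Our main result is that, for any
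nondecreasing $\mu$ and any mass profile with $V^2\le1/10$ and
$M=O(r^2)$ at the centre, there is a solution whose circular speed obeys
\begin{equation}\label{main}
e^{-\frac54\Delta(r)}\le\frac{v^2(r)}{V^2(r)}\le\frac1{1-2V^2(r)},
\qquad \Delta(r)=\int_0^rV^2(r')\,\frac{\dd r'}{r'} .
\end{equation}
This holds in the Newtonian region, in the flat region and through the
transition. We then go beyond spherical symmetry.

Section II recalls what is needed about circular orbits. Section III
derives the static field equations with no spatial symmetry. Section IV
gives the solutions, each followed by comments. Section V summarizes the
results and their limits.

\section{Galactic rotation curves}

A static spherical metric can be written in isotropic form,
\begin{equation}\label{metric}
\dd s^2=-e^{2\Phi}\dd t^2+e^{-2\Psi}\dd\bm x^2 ,
\end{equation}
with $\Phi$ and $\Psi$ functions of $x=|\bm x|$. The areal radius is
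$r=xe^{-\Psi}$. We put
\begin{equation}\label{uw}
\sigma=\Phi-\Psi,\qquad u=\frac{\dd\Psi}{\dd\ln x},\qquad
w=\frac{\dd\sigma}{\dd\ln x},
\end{equation}
so that $\dd\ln r/\dd\ln x=1-u=g_{rr}^{-1/2}$.

A test particle with angular momentum $J$ per unit mass has the effective
potential $U=e^{2\Phi}(1+J^2/r^2)$. Circular orbits satisfy $U'=0$, where
a prime on a function of $r$ denotes $\dd/\dd r$. Their speed, as
measured by static observers, and their angular momentum are
\begin{equation}\label{speed}
v^2=r\Phi'=\frac{u+w}{1-u},\qquad J^2=\frac{r^2v^2}{1-v^2}.
\end{equation}
Differentiating $U'=0$ along the family of orbits gives
$U''=2e^{2\Phi}r^{-3}(1-v^2)(J^2)'$. An orbit with $0<v<1$ is therefore
stable when $(J^2)'>0$, that is, when
\begin{equation}\label{stab}
\frac{\dd\ln v^2}{\dd\ln r}>-2(1-v^2).
\end{equation}
The same criterion governs radial stability in the plane of a disc, with
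$r$ replaced by the circumferential radius.

\section{Field equations in $f(T)$ theory}

We use signature $(-,+,+,+)$ and the gauge with zero teleparallel spin
connection. The tetrad one-forms $E^A$ have torsion
$\dd E^A=\frac12T^A{}_{BC}E^B\wedge E^C$, and the action is
\begin{equation}\label{action}
S=-\frac1{16\pi}\int\dd^4x\sqrt{-g}\,f(T)+S_{\rm matter},\qquad
T=\tfrac14T^{ABC}T_{ABC}+\tfrac12T^{ABC}T_{BAC}-T^A{}_{AC}T_B{}^{BC}.
\end{equation}
Matter couples minimally to the metric, and $f=T$ is general relativity.

Let $\mu$ be any smooth, positive, nondecreasing function on
$(0,\infty)$. We take
\begin{equation}\label{f}
f(T)=4\int_0^a\mu(y)\,y\,\dd y,\qquad T=2a^2,
\end{equation}
and extend $f$ as an odd function to $T<0$. Then
\begin{equation}
F\equiv f_T=\mu(a),\qquad \eta\equiv\frac{\dd\ln\mu}{\dd\ln a}\ge0 .
\end{equation}
The usual interpolating functions have $\eta\le1$. For example,
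$\mu=a/\sqrt{a^2+a_0^2}$ gives
$f=2a\sqrt{a^2+a_0^2}-2a_0^2\,{\rm arsinh}(a/a_0)$.

By a static configuration we mean a tetrad
\begin{equation}\label{tetrad}
E^0=e^{\Phi}\dd t,\qquad E^i=e^{-\Phi}\theta^i ,
\end{equation}
where $\Phi$ and the spatial triad $\theta^i$ do not depend on $t$. The
matter has energy density $\rho$, stresses $p_{ij}$ and no energy flux in
this frame. The symbols $\nabla$, $*$ and ${\rm vol}$ refer to the
three-metric $h=\theta^i\theta^i$. For vector valued forms we write
$(\alpha\times\beta)^i=\epsilon_{ijk}\alpha^j\wedge\beta^k$. The
Levi-Civita connection $\omega^i$ of $h$ is defined by
\begin{equation}\label{cartan}
\dd\theta+\omega\times\theta=0 .
\end{equation}

Let $C^i{}_{jk}$ be the torsion of $\theta$ and $c_j=C^k{}_{jk}$. Apart
from a factor $e^{2\Phi}$, each of the first two terms of $T$ equals its
three-dimensional counterpart plus $\frac32|\nabla\Phi|^2-c\cdot\nabla\Phi$,
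and the third equals $-|c-\nabla\Phi|^2$. The cross terms cancel, leaving
\begin{equation}\label{T}
T=e^{2\Phi}\left(2|\nabla\Phi|^2+\tau\right),\qquad
\tau\,{\rm vol}=-\theta^i\wedge(\omega\times\omega)^i ,
\end{equation}
where $\tau$ is the torsion scalar of $\theta$.

The mixed time-space field equations hold identically, by the symmetry
$t\to-t$, $E^0\to-E^0$. The others follow by varying
$\int e^{-2\Phi}f\,{\rm vol}$ in $\Phi$ and $\theta$. The variation of
(\ref{cartan}), wedged with $\omega$, eliminates $\delta\omega$ and gives
$\delta(\tau\,{\rm vol})=2\omega^i\wedge\dd\delta\theta^i
+\delta\theta^i\wedge(\omega\times\omega)^i$. The matter action varies by
the integral of
$e^{-2\Phi}[p_{ij}\,\delta\theta^i\wedge*\theta^j-(\rho+p_{ii})\,\delta\Phi\,{\rm vol}]$.
After an integration by parts we obtain
\begin{eqnarray}
\nabla\cdot(F\nabla\Phi)&=&e^{-2\Phi}\left[4\pi(\rho+p_{ii})+\tfrac12(TF-f)\right],\label{E1}\\
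\dd(F\omega^i)+\tfrac12F(\omega\times\omega)^i&=&\Pi_{ij}*\theta^j,\label{E2}
\end{eqnarray}
with the symmetric tensor
\[
\Pi_{ij}=F\left(2\nabla_i\Phi\nabla_j\Phi-|\nabla\Phi|^2\delta_{ij}\right)
+e^{-2\Phi}\left[8\pi p_{ij}+\tfrac12(TF-f)\delta_{ij}\right].
\]
Take the cross product of (\ref{E2}) with $\theta$ and use the Bianchi
identity $(\dd\omega+\frac12\omega\times\omega)\times\theta=0$. The result
is the antisymmetric part of the field equations,
\begin{equation}\label{anti}
\dd F\wedge\dd\theta^i=0 .
\end{equation}
The diagonal polar tetrad of Ref.~\cite{Rahaman} satisfies (\ref{anti})
only if $F$ is constant, as is well known \cite{Boehmer}.

For a metric of the form (\ref{metric}), spherical or not, we use the
Cartesian triad $\theta^i=e^\sigma\dd x^i$ (cf.\ \cite{FF11}). Then
$\omega^i=\epsilon_{ijk}\partial_j\sigma\,\dd x^k$ and
$T=2e^{2\Psi}(|\partial\Phi|^2-|\partial\sigma|^2)$, where $\partial$ is
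the flat gradient. Equation (\ref{E2}) becomes
\begin{eqnarray}
\delta_{ij}\,\partial\cdot(F\partial\sigma)-\partial_i(F\partial_j\sigma)
+F\partial_i\sigma\,\partial_j\sigma
&=&F\left(2\partial_i\Phi\,\partial_j\Phi-|\partial\Phi|^2\delta_{ij}\right)\nonumber\\
&&+\,e^{-2\Psi}\left[8\pi p_{ij}+\tfrac12(TF-f)\delta_{ij}\right].\label{C2}
\end{eqnarray}
Subtracting half of its trace from $e^{2\sigma}$ times (\ref{E1}) gives
\begin{equation}\label{C1}
\partial\cdot(F\partial\Psi)-\tfrac12F|\partial\Psi|^2
=e^{-2\Psi}\left[4\pi\rho-\tfrac14(TF-f)\right].
\end{equation}
For this triad, (\ref{C2}) and (\ref{C1}) are the complete field
equations.

\section{Solutions and their consequences}

\subsection{General $f(T)$: spherical galaxies}

We model the galaxy as stars on randomly oriented circular orbits
\cite{Einstein}, so that the radial pressure $p_r$ vanishes. We prescribe
the proper baryonic mass
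\begin{equation}
M(r)=\int_0^r\frac{4\pi\rho\,r'^2}{1-u}\,\dd r'
\end{equation}
on an interval $0<r<r_*\le\infty$. Since $a\mu(a)$ increases from $0$ to
$\infty$, Eq.~(\ref{mond}) defines $V(r)$ uniquely. We call the profile
\emph{admissible} if $M$ is $C^1$, positive and nondecreasing, $M=O(r^2)$
as $r\to0$, and $V^2\le1/10$. Then $V^2=O(r)$ at the centre, so
$\Delta(r)$ is finite. We look for solutions with $T>0$ and $0<u<1$.

\emph{Reduction to one equation.} In spherical symmetry
$r^2a^2=u(u+2w)$, and the radial component of (\ref{C2}) reads
\begin{equation}\label{Q}
Fw=\tfrac14r^2(2TF-f)\equiv Q .
\end{equation}
Put $k(a)=2-f/(TF)$. Since $\mu$ is nondecreasing, $0<f\le TF$, and so
$1\le k<2$. Equation (\ref{Q}) says that $w=kr^2a^2/2$. Hence
\begin{equation}\label{alg}
u^2=r^2a^2(1-ku),\qquad s\equiv\frac wu=\frac{ku}{2(1-ku)} .
\end{equation}
The first relation has exactly one positive root $u(r,a)$. It satisfies
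$u<ra$ and $ku<1$. Now define
\begin{equation}\label{m}
m=rFu ,
\end{equation}
which is $F$ times the Brown--York energy \cite{BY} of the sphere.
Equation (\ref{C1}) gives
\[
\frac{\dd m}{\dd\ln x}=r\left[4\pi\rho r^2-\tfrac14r^2(TF-f)-\tfrac12Fu^2\right]
=r\left[4\pi\rho r^2-(1-u)Q\right],
\]
or
\begin{equation}\label{ode}
m'=M'-Q=M'-\frac{s\,m}{r}.
\end{equation}
The tangential component of (\ref{C2}) only determines the tangential
pressure $p_t$. When the antisymmetric equations hold, the field equations
are identically divergence free \cite{BH}. Thus
$p_r'+(\rho+p_r)\Phi'+2(p_r-p_t)/r=0$, and
\begin{equation}\label{pt}
p_t=\tfrac12\rho v^2 .
\end{equation}
This is the stress of stars on circular geodesics, as the model requires.

\emph{Monotonicity.} From (\ref{f}), $\dd k/\dd\ln a=(2-k)(2+\eta)-2$.
Differentiating (\ref{alg}) and (\ref{m}) then yields
\begin{eqnarray}
\dd\ln u&=&\frac{\dd\ln r}{1+s}+D\,\dd\ln a,\qquad
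D=\frac{2(1-u)-(2-k)\eta u}{2-ku},\label{du}\\
\dd\ln m&=&\frac{2+s}{1+s}\,\dd\ln r+\alpha(1-u)(1+\eta)\,\dd\ln a,\qquad
\alpha=\frac2{2-ku}=\frac{1+2s}{1+s}.\label{dm}
\end{eqnarray}
So at fixed $r$, $m$ is a strictly increasing function of $a$. It tends to
$0$ as $a\to0$. As $a\to\infty$ we have $ku\to1$, so eventually
$u>1/3>V^2$ and $\mu(a)\ge\mu(V^2/r)$, which gives $m>M$. Thus $a$, $u$ and
$Q$ are smooth functions of $(r,m)$ on a range that includes
$0<m\le M(r)$. Moreover $Q$ increases with $m$, because
$\partial Q/\partial a=r^2a\mu(1+\eta)>0$.

Suppose that $0<m\le M$. Then
$\mu(u/r)\,u\le\mu(a)\,u\le M/r=\mu(V^2/r)\,V^2$. Together with
(\ref{alg}) and $k<2$, this gives
\begin{equation}\label{apriori}
u\le V^2\le\frac1{10},\qquad s\le\frac u{1-2u}\le\frac54V^2\le\frac18 .
\end{equation}

\emph{Existence and uniqueness.} Extend $Q$ by setting it to $0$ for
$m\le0$ and to $Q(r,M(r))$ for $m\ge M(r)$. The extension obeys
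$0\le Q\le\frac54MV^2/r$ and is continuous up to $r=0$. By Peano's theorem,
the equation $(M-m)'=Q(r,m)$ has a solution on $[0,r_*)$ with $m(0)=0$.
Since $Q\ge0$, we have $m\le M$. Also $m$ cannot become negative, because
$m'=M'\ge0$ wherever $m<0$. Equations (\ref{ode}) and (\ref{apriori}) now
give $(me^{5\Delta/4})'\ge M'$, and hence
\begin{equation}\label{mbound}
Me^{-\frac54\Delta}\le m\le M .
\end{equation}
The extension of $Q$ is therefore never used. If $m_1$ and $m_2$ are two
solutions of (\ref{ode}), then $(m_1-m_2)^2$ is nonincreasing, because $Q$
increases with $m$. So only one solution has $m(0)=0$.

The metric follows from $r\Psi'=u/(1-u)$, $r\Phi'=v^2$ and $x=re^\Psi$.
The potentials are $C^2$ for $r>0$. They are Lipschitz at the centre,
since $u,w=O(r)$. The fluxes $F\partial\Psi$ and $F\partial\sigma$ in
(\ref{C2}) and (\ref{C1}) are bounded there, so there is no hidden point
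source.

\emph{The rotation curve.} By (\ref{speed}) and (\ref{apriori}),
\[
v^2=\frac{u(1+s)}{1-u}\le\frac u{1-2u}\le\frac{V^2}{1-2V^2}\le\frac18 .
\]
In the other direction, $v^2\ge u+w\ge ra$ and
\[
\mu(a)\,ra\ge\frac mr=\frac mM\,\mu(V^2/r)\,V^2 .
\]
Either $ra\ge V^2$, or else $\mu(a)\le\mu(V^2/r)$ and so
$ra\ge(m/M)V^2$. In both cases (\ref{mbound}) gives the lower bound in
(\ref{main}). We have proved the following.

\medskip
\emph{For every Lagrangian (\ref{f}) and every admissible mass profile,
Eqs.~(\ref{C2}) and (\ref{C1}) have a spherical solution with $p_r=0$,
$T>0$, $0<u<1$ and $m(0)=0$. It is unique up to constant rescalings of $t$
and $\bm x$. Its rotation curve satisfies (\ref{main}) at every radius.}

\medskip
\textbf{Comments on the solutions:}

\textbf{(a)} The errors are far below observational accuracy. Suppose that
$V^2\le10^{-6}\min(1,r/0.1\,{\rm kpc})$, which allows speeds up to about
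$300\,{\rm km\,s^{-1}}$. Then $\Delta<1.1\times10^{-5}$ out to
$1\,{\rm Mpc}$, and $v$ differs from $V$ by less than one part in $10^5$.
Where $M$ is constant, the matter tensor vanishes identically. The flat
part of the curve is then a vacuum field.

\textbf{(b)} The Tully--Fisher relation determines $f$ at small torsion.
With $y=V^2/r$, Eq.~(\ref{mond}) gives
\begin{equation}\label{TF}
\frac{v^4}{M}=\frac{v^4}{V^4}\,\frac y{\mu(y)} .
\end{equation}
Consider sequences of galaxies and radii along which $V$, $\Delta$ and $y$
tend to zero. By (\ref{main}), $v/V\to1$. Every sequence $y_n\to0$ occurs
in this way: the profile $M=y_n\mu(y_n)r^2$ has $V^2=\Delta=y_nr$ and is
admissible on a short interval. Therefore \emph{$v^4/M\to a_0$ along all
such sequences if and only if $\mu(a)/a\to1/a_0$ as $a\to0$}. In that case
\begin{equation}\label{deep}
f(T)\simeq\frac{\sqrt2}{3a_0}\,T^{3/2}\qquad(T\to0^+).
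\end{equation}
In particular, no member of the family (\ref{f}) with $f_T(0)\ne0$ has
this limit. This includes $T+\alpha_0T^n$ with $n>1$ and $\alpha_0\ge0$.

\textbf{(c)} The equality of the two potentials, assumed in
Ref.~\cite{Mendoza}, follows with an error bound. Indeed
$\Psi'/\Phi'=1/(1+s)$, so
\begin{equation}\label{slip}
1-\tfrac54V^2\le\frac{\Psi'}{\Phi'}<1 .
\end{equation}
Light propagates in (\ref{metric}) with refractive index $e^{-\Phi-\Psi}$.
Its logarithmic gradient is $-2\partial\Phi$, up to a relative error of at
most $\frac58V^2$. At leading order, the lensing is that of a cold dark
halo with the same rotation curve in general relativity.

\textbf{(d)} Gravity is attractive everywhere, since $r\Phi'=v^2>0$. By
(\ref{pt}) we have $\rho\ge0$, $p_r=0$ and $0\le p_t\le\rho/16$. All the
standard energy conditions hold.

\textbf{(e)} If $\eta\le1$, every circular orbit is stable. Let
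$\gamma=\dd\ln a/\dd\ln r$ along the solution. Equation (\ref{ode}) gives
$\dd\ln m/\dd\ln r\ge-s$. Hence, by (\ref{dm}) and (\ref{apriori}),
\[
\alpha\gamma\ge-\frac{1+s+(1+s)^{-1}}{1-u}\ge-\frac{145}{72}\cdot\frac{10}9>-\frac94 .
\]
From $u+w=\frac12(u+r^2a^2/u)$ and (\ref{du}),
\begin{eqnarray}
\frac{\dd\ln(u+w)}{\dd\ln r}&=&\alpha-\frac s{(1+s)^2}+\left(\alpha-\frac{sD}{1+s}\right)\gamma,\label{s1}\\
\frac{\dd\ln v^2}{\dd\ln r}&=&\alpha+\frac\beta{1+s}+(\alpha+\beta D)\gamma,\qquad
\beta=\frac u{1-u}-\frac s{1+s}.\label{s2}
\end{eqnarray}
Here $\alpha\ge1$, $0\le\beta\le1/9$ and, for $\eta\le1$, $0\le D\le1$. So
(\ref{s2}) is at least $1-\frac{10}9\cdot\frac94=-\frac32$. Since
$-2(1-v^2)\le-\frac74$, condition (\ref{stab}) holds. In the same way
(\ref{s1}) is at least $-\frac54$. Thus $r^2(u+w)$ increases with $r$, a
fact we use for the discs below.

\subsection{$f(T)=\sqrt2\,T^{3/2}/(3a_0)$}

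By (\ref{deep}), this Lagrangian governs the outer halo. It has
$\mu=a/a_0$ and $k=4/3$. In vacuum, with $T>0$ and $u>0$,
Eqs.~(\ref{alg})--(\ref{ode}) become
\[
m=\frac{u^2}{a_0\sqrt{1-4u/3}},\qquad
\frac{\dd\ln m}{\dd\ln x}=-\frac{2u(1-u)}{3-4u},\qquad 0<u<\frac34 .
\]
The first relation gives $\dd\ln m/\dd u=6(1-u)/[u(3-4u)]$. Therefore
$\dd u/\dd\ln x=-u^2/3$, and
\begin{equation}
u=\frac3L,\qquad w=\frac6{L(L-4)},\qquad L=\ln\frac x{x_0}>4,
\end{equation}
with $x_0$ a constant. Integrating (\ref{uw}), we find that \emph{the
general vacuum solution on this branch is}
\begin{equation}\label{halo}
\dd s^2=-c_1\,L^3(L-4)^3\,\dd t^2+c_2\,L^{-6}\,\dd\bm x^2 ,
\end{equation}
where $c_1,c_2>0$. No weak field assumption has been made.

\medskip
\textbf{Comments on the solution:}

\textbf{(a)} The rotation curve and the relativistic Tully--Fisher
relation are
\begin{equation}
v^2=\frac{3(L-2)}{(L-3)(L-4)},\qquad
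\frac{v^4}{a_0m}=\left(\frac{L-2}{L-3}\right)^2\left(\frac L{L-4}\right)^{3/2}
=1+\frac83v^2+O(v^4).
\end{equation}
A real galaxy has $L\simeq3/v^2$, of order $10^6$ or more.

\textbf{(b)} The curve is not exactly flat. Its slope is
$\dd\ln v/\dd\ln r=-v^2/6+O(v^4)$, and $v^2\simeq3/\ln r$ as
$r\to\infty$. Over a range $|\delta\ln x|\ll L$, the metric (\ref{halo})
reduces to the logarithmic weak field of Ref.~\cite{Mendoza}.

\textbf{(c)} The exactly flat solutions of $f\propto T^n$ \cite{Review16}
have constant $u$. For them $a\propto1/r$ and $m\propto r^{3-2n}$, so
(\ref{ode}) requires $s=2n-3$. With $k=2-1/n$, this fixes $u$ and $v$ in
terms of $n$. Those solutions give every galaxy the same speed, whereas
(\ref{halo}) accommodates all masses with one Lagrangian.

\subsection{General $f(T)$: thin discs}

We now use Kuzmin's displace, cut and reflect construction \cite{Kuzmin}.
Brada and Milgrom applied it to nonrelativistic MOND \cite{Brada}, and Vogt
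and Letelier applied it to general relativity in isotropic coordinates
\cite{Vogt}. In $f(T)$ gravity the tetrad must be matched as well as the
metric, and the Cartesian triad allows this.

Take a solution of Sec.~IV\,A with $r_*=\infty$ and total mass $M$, which
is vacuum for $x\ge b$. In cylindrical coordinates $(R,\varphi,z)$, keep
the Cartesian triad and evaluate $\Phi$ and $\Psi$ at
\begin{equation}\label{cut}
x=\sqrt{R^2+(|z|+b)^2}.
\end{equation}
Each half space is a translate of part of the vacuum solution, so the
field equations hold for $z\ne0$. The tetrad is continuous at $z=0$, and so
are $T$ and $F$, which are even in $z$.

Equations (\ref{C2}) and (\ref{C1}) are in divergence form and make sense
for distributions. The only discontinuous fluxes are $F\partial_z\Psi$ and
$F\partial_z\sigma$, which jump by $2Fub/x^2$ and $2Fwb/x^2$. In
(\ref{C2}) the delta functions cancel in the $zz$ component, and none
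arises off the diagonal. In particular, the antisymmetric equations hold.
What remains is a density $\rho=\Sigma\,e^\Psi\delta(z)$ and an isotropic
pressure $P\,e^\Psi\delta(z)$ within the plane, where
\begin{equation}\label{disc}
\Sigma=\frac{m\,b}{2\pi r^2x},\qquad P=\frac s2\,\Sigma .
\end{equation}
Here $m$, $r$ and $s$ are those of the spherical solution at
$x=\sqrt{R^2+b^2}$. Hence \emph{for every Lagrangian (\ref{f}), the
substitution (\ref{cut}) turns such a spherical solution into an exact
solution whose only source is the static fluid disc (\ref{disc})}. The
construction also applies directly to (\ref{halo}) when
$\ln(b/x_0)>4$, and then gives discs in elementary functions.

\medskip
\textbf{Comments on the solutions:}

\textbf{(a)} For discs built from Sec.~IV\,A we have $0<P\le\Sigma/16$, so
the energy conditions hold. The proper mass is
\[
M_d=\int_0^\infty2\pi\Sigma\,e^{-2\Psi}R\,\dd R=b\int_b^\infty m\,\frac{\dd x}{x^2}.
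\]
Let $V_{\max}=\sup V$, and let $\Delta_b$ be the value of $\Delta$ at
$x=b$. In vacuum, $-\frac54V_{\max}^2\le\dd\ln m/\dd\ln x\le0$. With
(\ref{mbound}) this gives
\[
\frac{e^{-\frac54\Delta_b}}{1+\frac54V_{\max}^2}\le\frac{M_d}M\le1 .
\]

\textbf{(b)} Put $\xi=R^2/(R^2+b^2)$. The circumferential radius is
$Re^{-\Psi}=r\sqrt\xi$, and the circular speed in the disc is
\begin{equation}
v_d^2=\frac{\xi(u+w)}{1-\xi u},\qquad (1-V^2)\,\xi v^2\le v_d^2\le\xi v^2 .
\end{equation}
By (\ref{main}), $v_d^2=\xi V^2$ up to explicit relativistic errors. This
is the curve of Ref.~\cite{Brada}. When (\ref{deep}) holds, it rises from
the centre and flattens at $v_d^4\simeq a_0M_d$.

\textbf{(c)} If $\eta\le1$, these orbits are radially stable. Their
angular momentum $J_d$ satisfies
\[
\frac1{J_d^2}=\frac{1-\xi}{\xi^2}\,\frac1{r^2(u+w)}+\frac1{\xi J^2},
\]
and both terms decrease with $R$, by comment (e) of Sec.~IV\,A.

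\subsection{General $f(T)$: galaxies without symmetry}

The theory is sensitive to local rotations of the triad. One may therefore
ask whether Milgrom's law is an artefact of our choice of frame. We return
to an arbitrary static tetrad (\ref{tetrad}) and use two classical results
\cite{Spivak}. Let $\mathcal S$ be a smooth closed connected surface in
$\mathbb R^3$ with positive Gauss curvature and position vector $\bm x$.
Such a surface is a topological sphere.
\begin{itemize}
\item[(i)] Any isometric immersion of $\mathcal S$ in $\mathbb R^3$ differs
from $\bm x$ by a Euclidean isometry (Cohn-Vossen).
\item[(ii)] If the symmetric product $\dd\bm y\cdot\dd\bm x$ vanishes on
$\mathcal S$, then $\dd\bm y=\bm c\times\dd\bm x$ for a constant vector
$\bm c$ (infinitesimal rigidity).
\end{itemize}

Where $\dd F\ne0$, Eq.~(\ref{anti}) says exactly that the $\theta^i$ are
closed on each level surface of $F$. If that surface is a topological
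sphere, then $\theta^i=\dd y^i$ on it, and the induced metric is
$\dd y^i\dd y^i$. Thus \emph{the antisymmetric field equations state that
the triad restricts, on each such surface, to the differential of an
isometric immersion in Euclidean space}.

Suppose that $h$ induces positive curvature on the surface. The triad maps
the unit normal to one of the two unit normals of the image. By (i), the
metric then fixes the triad along the surface, up to this sign and a
constant orthogonal matrix. For round spheres one recovers the two known
real tetrads \cite{BH}. Related closedness conditions appear in Ferraro and
Fiorini's study of the remnant Lorentz symmetry \cite{FF15}.

Now consider the nonrelativistic limit. It is obtained by replacing $f$
with $\varepsilon^2f(T/\varepsilon^2)$, which turns $a_0$ into
$\varepsilon a_0$, and letting $\varepsilon\to0$. Suppose that a family of
static solutions on a fixed domain of $\mathbb R^3$ satisfies
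\[
\frac\Phi\varepsilon\to\Phi_1,\quad
\frac{\theta-\dd\bm x}\varepsilon\to\theta_1\quad\mbox{locally in }C^1,\qquad
\frac\rho\varepsilon\to\rho_1,\quad\frac{p_{ij}}\varepsilon\to0\quad\mbox{locally uniformly}.
\]
No symmetry is assumed, and $\theta_1$ may include any rotation. Then
$\omega/\varepsilon\to\omega_1$, $\tau/\varepsilon^2\to\tau_1$ and
$F\to F_1=f_T(2|\partial\Phi_1|^2+\tau_1)$ locally uniformly. Divide
(\ref{E1}), (\ref{E2}) and (\ref{cartan}) by $\varepsilon$ and pass to the
limit in the sense of distributions. This gives
\begin{equation}\label{limit}
\partial\cdot(F_1\partial\Phi_1)=4\pi\rho_1,\qquad\dd(F_1\omega_1)=0,\qquad
\dd\theta_1+\omega_1\times\dd\bm x=0 .
\end{equation}

Let $\mathcal U$ be an open set in which the limits are smooth, $F_1>0$ and
$\dd F_1\ne0$. Assume that $\mathcal U$ is filled by closed level surfaces
$\mathcal S$ of $F_1$ with positive Gauss curvature. The second equation of
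(\ref{limit}) shows that $\omega_1$ is closed on each $\mathcal S$, so
$\omega_1=\dd\bm\chi$ there. The second and third equations show that
$F_1\,\omega_1\times\dd\bm x$ and $\omega_1\times\dd\bm x$ are both closed
in $\mathcal U$. Hence $\dd F_1\wedge(\omega_1\times\dd\bm x)=0$, which
means that $\dd\bm\chi\times\dd\bm x=0$ on $\mathcal S$.

It follows that $\bm\chi\times\dd\bm x=\dd\bm y$ for some $\bm y$ on
$\mathcal S$, and clearly $\dd\bm y\cdot\dd\bm x=0$. By (ii),
$(\bm\chi-\bm c)\times\dd\bm x=0$, so $\bm\chi$ is constant. Thus
$\omega_1$ vanishes on every level surface, and each $\omega_1^i$ is a
multiple of $\dd F_1$. This has two consequences. First,
$\omega_1\times\omega_1=0$, so $\tau_1=0$. Second,
$F_1\dd\omega_1=-\dd F_1\wedge\omega_1=0$, so the linearized curvature of
$h$ vanishes. We conclude that \emph{in $\mathcal U$ every such limit
obeys the Bekenstein--Milgrom equation}
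\begin{equation}\label{aqual}
\partial\cdot\left[\mu(|\partial\Phi_1|)\,\partial\Phi_1\right]=4\pi\rho_1 ,
\end{equation}
\emph{and in suitable local coordinates the metric is, to first order,}
\[
\dd s^2=-(1+2\varepsilon\Phi_1)\,\dd t^2+(1-2\varepsilon\Phi_1)\,\dd\bm x^2 .
\]

\medskip
\textbf{Comments on the result:}

\textbf{(a)} Conversely, any solution of (\ref{aqual}), for a source of any
shape, solves (\ref{limit}) with $\theta_1=0$. This is the analogue of
Milgrom's observation for $f(Q)$ \cite{Milgrom19}. The rigidity argument
adds that, in $\mathcal U$, no other static frame leads to a different
limiting equation or to unequal potentials.

\textbf{(b)} Inside a flattened galaxy the level surfaces need not have
positive curvature, and there we have not excluded other limits. Nor have
we proved that every solution of (\ref{aqual}) is a limit of exact
solutions. Our existence results are those of Secs.~IV\,A--IV\,C.

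\section{Conclusion}

We have shown that a single $f(T)$ Lagrangian produces flat rotation
curves and the Tully--Fisher relation from baryons alone, while $f_T\to1$
at large torsion. For spherical galaxies this holds for the exact field
equations, with the error bound (\ref{main}). It supplies the transition
between the Newtonian and low acceleration regimes that was left open in
Ref.~\cite{Mendoza}. The attractive gravity and stable circular orbits
sought in Ref.~\cite{Rahaman} are obtained without halo matter, and the
lensing potential is determined. To our knowledge, the closed form halo
(\ref{halo}), the exact discs and the embedding form of the antisymmetric
equations are also new.

These results concern isolated static systems, and they do not establish
that the theory is viable as a whole. We have proved stability only for
test orbits; the perturbation theory of $f(T)$ gravity has known
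difficulties \cite{GG}. The Solar System constraints on $\mu$ in modified
gravity versions of MOND \cite{Desmond} must also be faced. Finally, the
usual cosmological tetrad has $T=6H^2$, which today is about a hundred
times $2a_0^2$. Whether the solutions found here can be joined to an
expanding universe is an open problem.

\end{document}
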